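\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\inv}{^{-1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{statementA}{Statement A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Maps with PL Branch Set Images]{Open and Discrete Maps with Piecewise Linear Branch Set Images: A Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Luisto and Prywes stated that an open and discrete map in dimension $n$ whose branch set image lies in a simplicial $(n-2)$-complex is locally, up to homeomorphisms, the cone of a PL branched cover $\bS^{n-1}\to\bS^{n-1}$. We give a short proof for $n\le4$ and show that the statement is false for every $n\ge5$. The same proof gives a corrected theorem in all dimensions, in which the covering sphere is replaced by a polyhedron homotopy equivalent to it.
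\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $n\ge2$ and all maps are continuous. A map is called \emph{open} when it carries open sets to open sets, and \emph{discrete} when each of its fibers is a discrete set. The points at which a map $f$ is not a local homeomorphism form its \emph{branch set} $B_f$. The basic open and discrete maps are the products of the complex powers $z\mapsto z^k$, $k\ge1$, with the identity of $\R^{n-2}$. Reshetnyak's theorem supplies many more, namely all non-constant quasiregular mappings (see \cite{Rickman}).

For $n=2$ the basic examples are the only local models, by Sto\"ilow's theorem \cite{Stoilow}. This remains true in higher dimensions when $f(B_f)$ lies in an affine $(n-2)$-plane, by work of Church and Hemmingsen \cite{CH} and of Martio, Rickman and V\"ais\"al\"a \cite{MRV}. Martio and Srebro \cite{MS} described the local models when $n=3$ and $f(B_f)$ lies in a polygonal graph. The main theorem of Luisto and Prywes \cite[Theorem 1.1]{LP} asserts that this description extends to all dimensions.

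\begin{statementA}
If $f\colon\Omega\to\R^n$ is open and discrete on a domain $\Omega\subset\R^n$, and $f(B_f)$ lies in a simplicial $(n-2)$-complex, then near each point $f$ is topologically equivalent to the cone of a piecewise linear (PL) branched cover $\bS^{n-1}\to\bS^{n-1}$.
\end{statementA}

Statement A cannot be proved at full strength, because \emph{it is false for every $n\ge5$}. We give a short proof of it in the remaining dimensions, together with a replacement that holds in all dimensions. The terminology is fixed in Section \ref{sec:preli}.

\begin{theorem}\label{thm:local}
Let $f$ satisfy the hypotheses of Statement A.
\begin{enumerate}[\upshape(a)]
\item At each $x\in\Omega$ the map $f$ is locally topologically equivalent to the cone of a PL branched cover $g\colon\Lambda\to\bS^{n-1}$, with $x$ corresponding to the apex. Here $\Lambda$ is a compact $(n-1)$-dimensional polyhedron homotopy equivalent to $\bS^{n-1}$.
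\item If $n\le4$, then $\Lambda$ can be taken to be the standard PL sphere at every point. Thus Statement A holds for $n\le4$.
\item If $n\ge5$, the same choice is possible at every point outside a closed subset of $\Omega$ of topological dimension at most $n-4$.
\end{enumerate}
\end{theorem}

The argument also gives the corresponding form of the global result \cite[Theorem 1.2]{LP}, which concerns maps $\bS^n\to\bS^n$.

\begin{theorem}\label{thm:global}
Let $f\colon M\to N$ be an open and discrete map from a closed topological $n$-manifold to a closed connected PL $n$-manifold. Assume that $f(B_f)$ lies in a subpolyhedron of dimension at most $n-2$. Then $f$ is simplicial for some triangulation of $M$ and some PL triangulation of $N$. If $n\le4$, this triangulation makes $M$ a PL manifold.
\end{theorem}

When $M=\bS^4$, we do not claim that the resulting PL structure is the standard one. The next theorem shows that the restriction $n\le4$ is necessary in both results, and that the bound $n-4$ in Theorem \ref{thm:local}(c) is attained.

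\begin{theorem}\label{thm:counter}
Let $n\ge5$ and $1\le q\le n-4$, and write $\bS^n=\R^n\cup\{\infty\}$. There are an open and discrete map $F\colon\bS^n\to\bS^n$, with $F(B_F)$ contained in a finite simplicial $(n-2)$-complex in $\R^n$, and a topological $q$-sphere $C\subset F\inv(\R^n)$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item At no point of $C$ is $F$ locally topologically equivalent to a PL map defined on a PL manifold.
\item If $q=1$, then at no point of $C$ is $F$ locally topologically equivalent to the cone of any map defined on a closed $(n-1)$-manifold.
\end{enumerate}
\end{theorem}

The set $F\inv(\R^n)$ is the complement of a nonempty finite subset of $\bS^n$, so it may be regarded as a domain in $\R^n$. The restriction of $F$ to it contradicts Statement A. By part (b), allowing non-combinatorial triangulations of $\bS^{n-1}$ does not repair the statement. Remark \ref{rem:gap} locates the step of \cite{LP} that fails.

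The argument in \cite{LP} first studies nested boundaries of normal domains and lifts of radial paths, and then builds a triangulation by induction on the dimension. We reverse the order. Two short lemmas lift the simplices of the target directly, and the cone structure is then the one that every simplicial map has. Nested normal domains, radial lifts and the passage from local to global are not needed. The only deep input for Theorems \ref{thm:local} and \ref{thm:global} is the three-dimensional Poincar\'e conjecture, which is used only for $n=4$.

The idea of lifting a triangulation through a branched cover is due to Fox \cite{Fox}. Proposition \ref{prop:lift} can also be deduced from his theory of completions (see \cite{Aaltonen} for its relation to open and discrete maps), but we prove it directly. Lifts of cells are extended to the boundary in a similar way in \cite[Lemma 5.12]{BM}, and in \cite[Lemma 4.1]{LP} under the assumption that the map is already locally PL. The facts about links in Lemma \ref{lem:links} are classical.

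The counterexample combines Alexander's branched covers \cite{Alexander} with the double suspension theorem of Cannon and Edwards \cite{Cannon,Edwards}. It is modeled on the example of Church and Timourian \cite{CT}, recalled in \cite{LP}, where the homology sphere is in the target. We place it in the domain. It is known that a double suspension admits a PL branched cover onto $\bS^n$ and that its suspension circle can be wild; see e.g.\ Pankka and Wu \cite{PW}. What we add is a choice of the cover for which the wild set can be recognized from the map alone.

\section{Preliminaries}
\label{sec:preli}

Manifolds are second countable and, unless stated otherwise, have no boundary. Two maps $f$ and $u$ are \emph{topologically equivalent} if $\psi\circ f=u\circ\phi$ for homeomorphisms $\phi$ and $\psi$. We call $f$ \emph{locally topologically equivalent} to $u$ at $x$ if this holds for the restriction of $f$ to an open neighborhood of $x$ and the restriction of $u$ to some open set, both regarded as maps onto their images.

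We use open cones, $\cone(X)=(X\times[0,1))/(X\times\{0\})$, and the cone of the empty set is a point. The cone of a map $g$ is given by $\cone(g)[z,t]=[g(z),t]$. The join of $X$ and $Y$ is denoted by $X*Y$.

\subsection{Simplicial complexes and PL-structures}

Our references are \cite{Hudson,RS}. Complexes are locally finite, and a \emph{triangulation} of a space is a homeomorphism with a complex. A triangulated $n$-manifold is a \emph{PL manifold} if the link of each vertex is a PL $(n-1)$-sphere, and then all links are PL spheres. A \emph{PL branched cover} is an open and discrete PL map between polyhedra. We use two standard facts. A PL manifold, such as an open subset of $\R^n$, has a PL triangulation in which a given closed subpolyhedron is a subcomplex. A PL map between compact polyhedra is simplicial after subdivision.

The \emph{carrier} of a point $x$ in a complex is the simplex $\sigma$ whose relative interior $\sigma^\circ$ contains $x$. The \emph{open star} $O(\sigma)$ consists of the points whose carriers contain $\sigma$. Write $\lk\sigma$ for the link of $\sigma$ and put $\Lambda_x=\partial\sigma*\lk\sigma$. The segments from $x$ to $\Lambda_x$, and those from $\sigma^\circ$ to $\lk\sigma$, give homeomorphisms
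\begin{equation}\label{eq:star}
O(\sigma)\cong\cone(\Lambda_x)
\qquad\text{and}\qquad
O(\sigma)\cong\sigma^\circ\times\cone(\lk\sigma).
\end{equation}
A simplicial map $u$ that is injective on each simplex respects these segments. On $O(\sigma)$ it is therefore the cone of $u\colon\Lambda_x\to\Lambda_{u(x)}$. It is also the product of the homeomorphism $\sigma^\circ\to u(\sigma)^\circ$ with the cone of $u\colon\lk\sigma\to\lk u(\sigma)$.

\subsection{Results from topology}

Besides the basic algebraic topology in \cite{Hatcher}, we need one fact from dimension theory and two theorems on spheres.

\begin{lemma}\label{lem:connected}
Let $f\colon M\to N$ be a discrete map of $n$-manifolds, and let $E\subset N$ be closed with $\dim E\le n-2$. If $W\subset M$ is open and connected, then $W\setminus f\inv(E)$ is connected.
\end{lemma}

\begin{proof}
A closed map of separable metric spaces with finite fibers does not lower dimension \cite[Theorem VI 7]{HW}. Hence every compact subset of $f\inv(E)$ has dimension at most $n-2$. By the countable sum theorem \cite[Theorem III 2]{HW}, so does $f\inv(E)$. A set of dimension at most $n-2$ cannot disconnect a connected $n$-manifold \cite[Theorem IV 4, Corollary 1]{HW}.
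\end{proof}

\begin{theorem}[Perelman, see \cite{MT}; Moise \cite{Moise}]\label{thm:poincare}
A closed simply connected PL $3$-manifold is PL homeomorphic to $\bS^3$.
\end{theorem}

A \emph{homology $m$-sphere} will mean a closed PL $m$-manifold with the integral homology of $\bS^m$. The Poincar\'e sphere $P$ is a homology $3$-sphere whose fundamental group has order $120$ (see \cite{KS}). The following theorem is used only for the counterexample.

\begin{theorem}[Cannon \cite{Cannon}, Edwards \cite{Edwards}]\label{thm:double}
If $H$ is a homology $m$-sphere, then $\bS^1*H$ is homeomorphic to $\bS^{m+2}$. Consequently $\bS^q*H$ is homeomorphic to $\bS^{m+q+1}$ for every $q\ge1$.
\end{theorem}

\section{Lifting a triangulation}
\label{sec:lift}

In this section $f\colon M\to N$ is a proper, open and discrete map of $n$-manifolds, with $N$ connected. We fix a triangulation $K$ of $N$ whose $(n-2)$-skeleton $E$ contains $f(B_f)$. Over $N\setminus E$ the map $f$ is a proper local homeomorphism, and hence a finite covering.

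\begin{definition}
A \emph{sheet} over an $n$-simplex $\Delta\in K$ is a map $s\colon\Delta\to M$ with $f\circ s=\id$. It \emph{passes through} the points of $s(\Delta)$.
\end{definition}

\begin{lemma}\label{lem:sheets}
There are finitely many sheets over each $n$-simplex, and some sheet passes through each point of $M$.
\end{lemma}

\begin{proof}
The set $\Delta^\circ$ is simply connected and misses $E$. So there are finitely many sections $s\colon\Delta^\circ\to M$ of $f$, and their images cover $f\inv(\Delta^\circ)$. We show that each of them extends to a sheet.

For $y\in\Delta$ and $r>0$, let $X_r$ be the closure in $M$ of
\[
s(\{z\in\Delta^\circ:|z-y|<r\}).
\]
The sets $X_r$ are compact by properness and connected by convexity, and they decrease as $r\to0$. Their intersection is thus a nonempty connected subset of the discrete set $f\inv(y)$. It is a single point, which we take as $s(y)$. By compactness, each neighborhood of $s(y)$ contains some $X_r$. Since $s(z)\in X_r$ for all $z\in\Delta$ with $|z-y|<r$, the extension is continuous.

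The images of the sheets form a locally finite family of compact sets, so their union is closed. It contains the preimage of the dense set $\bigcup_\Delta\Delta^\circ$, and this preimage is dense because $f$ is open. Hence the union is $M$.
\end{proof}

The next lemma is the main step. It says that sheets are glued along whole faces.

\begin{lemma}\label{lem:glue}
If two sheets $s$ and $s'$ agree at a point $y$, then they agree on the carrier $\sigma$ of $y$.
\end{lemma}

\begin{proof}
If $\dim\sigma\ge n-1$, then $\sigma^\circ$ misses $E$. Uniqueness of lifts in a covering gives $s=s'$ on $\sigma^\circ$, and hence on $\sigma$.

In general, let $W$ be the component of $f\inv(O(\sigma))$ that contains $s(y)$. By Lemma \ref{lem:connected} the set $W_0=W\setminus f\inv(E)$ is connected. For $w\in W_0$ choose a sheet $t$ through $w$ and put
\[
\lambda(w)=t|_\sigma .
\]
The carrier of $f(w)$ contains $\sigma$ and has dimension at least $n-1$. So $t$ is defined on $\sigma$, and by the first case $\lambda(w)$ does not depend on the choice of $t$.

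Only finitely many sheets are defined on $\sigma$, and their images are closed. Thus the level sets of $\lambda$ partition $W_0$ into finitely many relatively closed sets, and $\lambda$ is constant.

If $\Delta$ is the domain of $s$, then $s(\Delta^\circ\cup\{y\})$ is a connected subset of $f\inv(O(\sigma))$. Hence $s(\Delta^\circ)\subset W_0$, and the constant value of $\lambda$ is $s|_\sigma$. For the same reason it is $s'|_\sigma$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $K'$ be the barycentric subdivision of $K$. There is a triangulation $L$ of $M$ such that $f\colon L\to K'$ is simplicial and injective on each simplex.
\end{proposition}

\begin{proof}
Let $L$ consist of the sets $s(\rho)$, where $s$ is a sheet and $\rho\in K'$ lies in its domain. Give $s(\rho)$ the affine structure of $\rho$ by means of $f$. These simplices form a locally finite cover of $M$ by Lemma \ref{lem:sheets}, and their faces belong to $L$. It remains to check that $s(\rho)\cap s'(\rho')$ is empty or a common face.

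By Lemma \ref{lem:glue}, the set $A$ on which $s$ and $s'$ are defined and agree is a subcomplex of $K$. Moreover,
\[
s(\rho)\cap s'(\rho')=s(\rho\cap\rho'\cap A).
\]
If $\rho\cap\rho'$ is nonempty, it is spanned by the barycenters of a chain $\sigma_0\subset\dots\subset\sigma_k$ in $K$. The carrier in $K$ of a point of $\rho\cap\rho'$ is the largest $\sigma_i$ whose barycenter occurs with positive weight. So $\rho\cap\rho'\cap A$ is the face spanned by the barycenters of those $\sigma_i$ that lie in $A$, as required.
\end{proof}

\section{PL cone mappings}
\label{sec:cones}

To deduce Theorems \ref{thm:local} and \ref{thm:global} from Proposition \ref{prop:lift}, we only have to identify the links in $L$. The mapping plays no part in this.

\begin{lemma}\label{lem:links}
Let $x$ be a point with carrier $\sigma$ in a triangulated $n$-manifold. Then $\Lambda_x$ is homotopy equivalent to $\bS^{n-1}$. If $\dim\sigma\ge n-3$ or $n\le4$, then $\Lambda_x$ is a PL $(n-1)$-sphere.
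\end{lemma}

\begin{proof}
Write $O=O(\sigma)$ and $k=\dim\sigma$. By \eqref{eq:star} we have $\widetilde H_i(\Lambda_x)\cong H_{i+1}(O,O\setminus\{x\})$, so $\Lambda_x$ has the homology of $\bS^{n-1}$. For $k<n$ it is the $k$-fold suspension of $\lk\sigma$. Hence $\lk\sigma$, which has dimension $n-k-1$, has the homology of $\bS^{n-k-1}$.

This holds for every simplex, and the link of a vertex $v$ in $\lk\sigma$ is the link of the simplex $v*\sigma$. We conclude in turn that links of dimension zero are pairs of points, that links of dimension one are circles, and that links of dimension two are closed surfaces with the homology of $\bS^2$. All of these are PL spheres. So $\Lambda_x=\partial\sigma*\lk\sigma$ is a PL sphere when $k\ge n-3$. This proves the lemma for $n\le3$.

Let $n\ge4$, and choose a neighborhood $B\subset O$ of $x$ homeomorphic to $\R^n$. For small $\varepsilon$, the homotopy equivalence
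\[
\Lambda_x\times\{\varepsilon\}\hookrightarrow\Lambda_x\times(0,1)=O\setminus\{x\}
\]
factors through the simply connected set $B\setminus\{x\}$. Thus $\Lambda_x$ is simply connected. By the theorems of Hurewicz and Whitehead it is homotopy equivalent to $\bS^{n-1}$.

The only remaining case is $n=4$, $k=0$. The vertex links of $\Lambda_x$ are then PL $2$-spheres, so $\Lambda_x$ is a closed simply connected PL $3$-manifold. Theorem \ref{thm:poincare} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Choose a PL triangulation $K$ of $N$ with $f(B_f)$ in its $(n-2)$-skeleton. Since $M$ is compact, $f$ is proper. Apply Proposition \ref{prop:lift}, and then Lemma \ref{lem:links} at the vertices of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Near a point outside $B_f$ the map is equivalent to the cone of the identity of $\bS^{n-1}$. So fix $x_0\in B_f$. By discreteness there is a closed ball $D\subset\Omega$ centered at $x_0$ with $f(x_0)\notin f(\partial D)$. Let $V$ be an open ball around $f(x_0)$ that misses $f(\partial D)$ and meets only finitely many simplices of the given $(n-2)$-complex. Then $U=D\cap f\inv(V)$ is an open neighborhood of $x_0$, and $f\colon U\to V$ is proper.

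Take a PL triangulation $K$ of $V$ whose $(n-2)$-skeleton contains the part of the given complex in $V$. Let $L$ be the triangulation of $U$ from Proposition \ref{prop:lift}. By the discussion after \eqref{eq:star}, near any $x\in U$ the map $f$ is the cone of the simplicial map
\[
g=f|_{\Lambda_x}\colon\Lambda_x\to\Lambda_{f(x)}.
\]
The target is a PL $(n-1)$-sphere, because $K'$ is a PL triangulation. The map $g$ is discrete, being injective on simplices. It is open, because $g\times\id_{(0,1)}$ is a restriction of $f$ to an open set. Thus $g$ is a PL branched cover.

Parts (a) and (b) now follow from Lemma \ref{lem:links}. For (c), let $Z$ be the closure in $\Omega$ of the set of points at which $\Lambda$ cannot be taken to be a PL sphere. Then $Z\subset B_f$, and by Lemma \ref{lem:links} the set $Z\cap U$ lies in the $(n-4)$-skeleton of $L$. Such sets $U$ cover $Z$, so $\dim Z\le n-4$.
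\end{proof}

\section{Construction of a counterexample}
\label{sec:counter}

We now prove Theorem \ref{thm:counter}. Fix $n$ and $q$ as in the theorem, and put $m=n-q-1\ge3$.

\subsection{A branched cover by a homology sphere}

\begin{lemma}\label{lem:alexander}
There are a homology $m$-sphere $H$ that is not simply connected and a PL branched cover $p\colon H\to\bS^m$ such that every fiber of $p$ has at least two points and $p(B_p)$ lies in an $(m-2)$-dimensional subpolyhedron $X$.
\end{lemma}

\begin{proof}
Let $P_0$ be the Poincar\'e sphere with the interior of a PL ball removed, and put
\[
H=\partial\bigl(P_0\times[0,1]^{m-2}\bigr).
\]
As the boundary of a compact acyclic PL manifold, $H$ is a homology sphere by Lefschetz duality. It retracts onto $P_0\times\{0\}$, so it is not simply connected.

We use Alexander's construction \cite{Alexander}. Orient and triangulate $H$, pass to the barycentric subdivision, and give the barycenter of each $i$-simplex the label $i$. The labels $0,\dots,m$ order the vertices of each $m$-simplex of the subdivision. Call the simplex positive or negative according to whether this order agrees with the orientation. Two $m$-simplices with a common $(m-1)$-face have opposite signs. Hence every simplex of dimension less than $m$ lies in $m$-simplices of both signs.

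Realize $\bS^m$ as two copies $\Delta_+$ and $\Delta_-$ of a simplex with vertices $v_0,\dots,v_m$, glued along their boundaries. Let $p$ map the positive simplices affinely onto $\Delta_+$ and the negative ones onto $\Delta_-$, sending the label $i$ to $v_i$. Then $p$ is PL and has finite fibers. It is a local homeomorphism off the $(m-2)$-skeleton, so we may take for $X$ the $(m-2)$-skeleton of $\Delta_+$. A point of the $(m-1)$-skeleton lies in simplices of both signs, so each of its neighborhoods covers a neighborhood of its image in both $\Delta_+$ and $\Delta_-$. Thus $p$ is open.

Finally, let $y\in\Delta_+$, and let $v_i$ be a vertex of the smallest face containing $y$. Choose two distinct vertices with label $i$, and a positive simplex containing each. The preimages of $y$ in these two simplices are distinct, because their carriers have different vertices with label $i$. The same argument applies to $\Delta_-$.
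\end{proof}

\subsection{The suspended map}

Define
\[
F=\id*p\colon\bS^q*H\to\bS^q*\bS^m,
\]
and let $C$ be the copy of $\bS^q$ in the domain. The target is a PL $n$-sphere, and the domain is homeomorphic to $\bS^n$ by Theorem \ref{thm:double}. The domain is covered by the two open sets
\begin{equation}\label{eq:charts}
(\bS^q*H)\setminus H\cong\bS^q\times\cone(H),
\qquad
(\bS^q*H)\setminus C\cong\R^{q+1}\times H,
\end{equation}
on which $F$ is $\id\times\cone(p)$ and $\id\times p$, respectively. Since $p$ is open, discrete and surjective, $F$ is open and discrete.

Both $F(B_F)$ and $F(C)$ lie in the subpolyhedron $\bS^q*X$, whose dimension is $q+(m-2)+1=n-2$. Choose a point $\infty$ outside it, and identify the complement of $\infty$ with $\R^n$ by a PL homeomorphism. Then $\bS^q*X$ becomes a finite simplicial $(n-2)$-complex in $\R^n$.

To recognize $C$ we use the \emph{local multiplicity} of a map $u$ at a point $x$,
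\[
\mu(x,u)=\min_W\,\sup_y\,\#\bigl(W\cap u\inv(y)\bigr),
\]
where $W$ ranges over the neighborhoods of $x$. It is preserved by local topological equivalence and by taking the product of $u$ with a homeomorphism. Let $d$ be the largest cardinality of a fiber of $p$.

\begin{lemma}\label{lem:wild}
We have $C=\{x:\mu(x,F)=d\}$. If an open set $W$ meets $C$, then $W\setminus C$ is not simply connected.
\end{lemma}

\begin{proof}
Given $z\in H$, choose another point $z'$ in the same fiber of $p$, and disjoint open neighborhoods $G$ of $z$ and $G'$ of $z'$. Since $p$ is open, we may shrink $G$ so that $p(G)\subset p(G')$. Every fiber then has at most $d-1$ points in $G$. So $\mu(z,p)<d$, and $\mu(\cdot,F)<d$ off $C$ by \eqref{eq:charts}.

An open set $W$ that meets $C$ contains a whole slice $\{b\}\times H$ of $\R^{q+1}\times H$, because $H$ is compact. On this slice $F$ is a copy of $p$. As no fiber of $F$ has more than $d$ points, $\mu(\cdot,F)=d$ on $C$. Moreover, the projection of $\R^{q+1}\times H$ onto the slice restricts to a retraction of $W\setminus C$. Since $H$ is not simply connected, neither is $W\setminus C$.
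\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
In each case we find an open set $W$ that meets $C$ and for which $W\setminus C$ is simply connected. This contradicts Lemma \ref{lem:wild}.

(a) Suppose that near a point of $C$ the map $F$ is equivalent to a PL map $u$ on a PL manifold. Identify the two domains by the equivalence. Take a small PL ball $Q$ with the point in its interior, and triangulate so that $u|_Q$ is simplicial. Being discrete, $u$ is injective on simplices. By the product description after \eqref{eq:star}, the function $\mu(\cdot,u)$ is constant on each open simplex in $\intr Q$.

It follows from Lemma \ref{lem:wild} that $C\cap\intr Q$ is a union of open simplices, which have dimension at most $q$. Let $\sigma^\circ$ be one of largest dimension, and put $W=O(\sigma)$. Then $W\cap C=\sigma^\circ$, and so
\[
W\setminus C\cong\sigma^\circ\times\lk\sigma\times(0,1).
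\]
Here $\lk\sigma$ is a sphere of dimension at least $n-q-1\ge3$. Hence $W\setminus C$ is simply connected.

(b) Let $q=1$. Suppose that near $x\in C$ the map $F$ is equivalent to $\cone(g)$, where $g$ is defined on an $(n-1)$-manifold $Y$. Again identify the two domains. After moving $x$ slightly along $C$, we may assume that it is not the apex. Then $x=(a,t)\in Y\times(0,1)$, and near this point the map is $g\times\id$.

By Lemma \ref{lem:wild}, the circle $C$ coincides near $x$ with $A\times(0,1)$, where $A=\{z:\mu(z,g)=d\}$. For a small open interval $I$ around $t$, the arc $\{a\}\times I$ lies in $C$. An open arc in a circle is an open subset of it, so $a$ is isolated in $A$. Thus for a small open $(n-1)$-ball $B$ around $a$, the set $W=B\times I$ satisfies
\[
W\setminus C=(B\setminus\{a\})\times I .
\]
This is simply connected, since $n-1\ge4$.
\end{proof}

\begin{remark}\label{rem:gap}
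The proof of \cite[Lemma 3.8]{LP} uses transversality to push a null-homotopy off a cell of the form $\{x\}\times(0,1)^{n-k-1}$ in $\R^n$. It concludes that the boundaries of the lower dimensional normal domains, in dimensions $k\ge2$, are simply connected. That cell is only known to be topologically embedded, so transversality is not available. For the map $F$ with $q=1$ and for $k=n-2$, the cell can be an arc of $C$ and the boundary in question a copy of $H$. Lemma \ref{lem:wild} shows that null-homotopies cannot always be pushed off such an arc.
\end{remark}

\end{document}
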